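\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tsys}{\ensuremath{\mathcal{T}}}
\newcommand{\Nat}{\mathbb{N}}

\title{Sporadic multiprocessor feasibility\\ as a negative cycle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bonifaci and Marchetti-Spaccamela proved that the feasibility of a sporadic
constrained-deadline task system on identical processors can be decided in
doubly exponential time, and that an infeasible system has a witness job
sequence of doubly exponential length. We give a short, self-contained proof
that also removes one exponential from both bounds. A system is infeasible
exactly when there is a negative cycle in a graph that records nothing but the
time since the last release of each task. It follows as well that feasibility
is in PSPACE, and that discrete and continuous schedules are equivalent.
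\end{abstract}

\section{Introduction}

A safety-critical controller has to be certified before it is switched on, when
the times of the events it must react to are still unknown. Its designer
therefore needs to rule out deadline misses for every admissible pattern of
events at once.

The \emph{sporadic task model} is the usual way to describe these patterns. A
task $(C_i,D_i,P_i)$ releases jobs at least $P_i$ time units apart, and each job
needs up to $C_i$ units of processing within $D_i$ time units of its release. A
task system \tsys\ is a finite list of tasks. It has \emph{constrained
deadlines} if $D_i\le P_i$ for all $i$. The \emph{feasibility problem} asks
whether each job sequence that \tsys\ can generate has a preemptive, migratory
schedule on $m$ identical processors that meets all deadlines. The schedule may
depend on the whole sequence. A sequence with no such schedule is a
\emph{witness} of infeasibility.

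\paragraph{Previous work.}
On one processor, feasibility is characterized by comparing the demand in an
interval with its length \cite{BMR}, and is coNP-complete \cite{ER,EY}. For
several processors, finding any exact test was an open problem \cite{BP} until
Bonifaci and Marchetti-Spaccamela \cite[Theorem 1]{BM} proved the following:
\emph{a constrained-deadline system of input size $s$ can be tested for
feasibility in time $2^{2^{O(s)}}$, and if it is infeasible, then it has a
witness of length at most $2^{2^{O(s)}}$.} They also obtained a test in space
$2^{O(s)}$. Their proof treats scheduling as a game in which the adversary
cannot see the scheduler's moves. A subset construction tracks all the states
that the scheduler might be in, and K\"onig's Infinity Lemma turns finite
schedules into infinite ones. We know of no other proof of this theorem, and of
no improvement of its bounds. Later work in this line concerns different
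questions, such as schedulability by a given algorithm \cite{GGL}, online
feasibility \cite{GGN}, and tasks with precedence constraints \cite{BM25}.

A single finite set of jobs is much better understood. Horn \cite{Horn} reduced
its feasibility to a maximum flow problem. The cuts of this network give an
exact condition, which can be written in terms of sets of jobs, where it
describes a polymatroid (see \cite{Martel,SSS}), or in terms of unions of time
intervals \cite[Theorem 1]{CMS}.

\paragraph{Our results.}
We prove the theorem of \cite{BM} with $2^{O(s)}$ in place of $2^{2^{O(s)}}$,
both for the running time and for the length of the witness. The latter bound is
optimal up to the constant in the exponent. The space bound drops from
$2^{O(s)}$ to $O(s^2)$.

The idea is to eliminate the scheduler before building any graph. A job sequence
is a witness exactly when some finite set of its jobs needs more processing than
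the processors can possibly give to that set. For sporadic tasks, \emph{such a
subset is itself a legal job sequence}. So we only have to look for one finite
sequence whose supply is less than its demand. Supply minus demand is a sum over
time slots, and each term depends only on how long ago each task last released a
job. This leaves a negative cycle problem.

The proof thus needs no game, no remaining compute times and no subset
construction. It needs no compactness or flow theorem either: we prove the
condition on job sets directly, by an argument that treats finite and infinite
sequences alike. The only outside tool in the main theorem is the Bellman--Ford
algorithm.

The ingredients have precedents. For finite sequences, Lemma~\ref{lem:slack} is
the known cut condition mentioned above. Our proof of it adapts Rado's proof of
Hall's theorem \cite{Rado}, which deletes elements for as long as Hall's
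condition survives. Counters that enforce the separation of releases also appear
in \cite{BC,BM}. Our contribution is the observation that, thanks to the cut
condition, these counters are the only state that is needed.

\paragraph{Organization.}
Section~\ref{sec:definitions} fixes the model. Section~\ref{sec:algorithms}
proves the main theorem and the space bound. Section~\ref{sec:continuous}
derives the equivalence of continuous and discrete schedules, and
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Definitions}
\label{sec:definitions}

The system \tsys\ has $n$ tasks, whose parameters $C_i$, $D_i$, $P_i$ are
positive integers with $D_i\le P_i$. Processors beyond the $n$-th are useless,
so we take $1\le m\le n$. We write $s$ for the number of bits in the binary
encoding of the input.

For $t\in\Nat=\{0,1,2,\ldots\}$, \emph{slot} $t$ is the interval $[t,t+1)$. A
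\emph{job} $j$ of task $i$ has a release time $r_j\in\Nat$ and a compute time
$c_j\in\{1,\ldots,C_i\}$. Its \emph{window} consists of the slots
$r_j,\ldots,r_j+D_i-1$.\footnote{This is the convention of the graph
construction and of Section 4 in \cite{BM}. The successor rule displayed in
Section 2 there omits the clock tick in the slot of the release; we read it with
that tick included.} A \emph{legal job sequence} is a set $J$ of jobs, possibly
infinite, in which any two jobs of task $i$ are released at least $P_i$ apart.
It has \emph{length} $\ell$ if all its jobs are released before time $\ell$.

Given $J$, let $A_t$ be the set of its jobs whose window contains slot $t$. As
$D_i\le P_i$, this set has at most one job of each task. A \emph{schedule}
chooses for every $t$ a set $S_t\subseteq A_t$ with $|S_t|\le m$. It is
\emph{feasible} if each job $j$ belongs to at least $c_j$ of the sets $S_t$. A
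\emph{witness} is a legal job sequence without a feasible schedule, and \tsys\
is \emph{feasible} if it has no witness.

The \emph{slack} of a finite set $K\subseteq J$ is the integer
\begin{equation}
\label{eq:slack}
g(K) := \sum_{t\in\Nat}\min\bigl(m,\,|K\cap A_t|\bigr)-\sum_{j\in K}c_j .
\end{equation}
The first sum has finitely many nonzero terms. Note that $g(K)$ depends only on
the jobs in $K$, and not on the rest of $J$.

\section{Algorithms for feasibility analysis}
\label{sec:algorithms}

\subsection{Feasibility of a job sequence}

\begin{lemma}
\label{lem:slack}
A legal job sequence $J$ has a feasible schedule if and only if $g(K)\ge0$ for
every finite $K\subseteq J$.
\end{lemma}

\begin{proof}
In slot $t$, a schedule processes at most $\min(m,|K\cap A_t|)$ jobs of $K$. So
the condition is necessary.

For sufficiency, we delete jobs from the sets $A_t$ until they form a schedule.
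Throughout, $g$ is computed from the current sets, and we keep $g\ge0$. Suppose
that $|A_t|>m$. Let $h(K)$ be the expression \eqref{eq:slack} with the term of
slot $t$ replaced by $|K\cap A_t|$, so that $h\ge g\ge0$. Call $K$ \emph{tight}
if $h(K)=0$. A tight set has $h(K)=g(K)$, and hence $|K\cap A_t|\le m$. Since
$x\mapsto\min(m,x)$ is concave, we have, term by term,
\[
h(K\cup L)+h(K\cap L)\le h(K)+h(L).
\]
Thus a finite union of tight sets is tight, and such a union cannot contain all
of $A_t$. So some $j\in A_t$ lies in no tight set. Delete $j$ from $A_t$. This
changes $g(K)$ only if $j\in K$ and $|K\cap A_t|\le m$. In that case $g(K)$
drops by one, from the value $g(K)=h(K)\ge1$. Hence $g\ge0$ still holds.

For $t=0,1,2,\ldots$ in turn, repeat this step until $|A_t|\le m$, and let $S_t$
be what is left of $A_t$. Once the last slot in the window of a job $j$ has been
treated, the inequality $g(\{j\})\ge0$ says that $j$ belongs to at least $c_j$
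of the sets $S_t$.
\qed
\end{proof}

\subsection{Feasibility of a task system}

We define a weighted directed graph $G(\tsys)$. Its nodes are the vectors
$v=(v_1,\ldots,v_n)$ with $v_i\in\{0,\ldots,P_i\}$. We think of $v_i$ as the
\emph{age} of task $i$: the time since its latest release, capped at $P_i$. The
successors of a node are obtained by the following rule.
\begin{quote}
Replace each $v_i$ by $\min(v_i+1,P_i)$. Then reset to $0$ any subset of the
coordinates $i$ that now have the value $P_i$.
\end{quote}
Each arc entering a node $v$ has weight
\[
w(v):=\min\bigl(m,\,|\{i: v_i<D_i\}|\bigr)-\sum_{i:\,v_i=0}C_i .
\]
The \emph{idle node} is $z:=(P_1,\ldots,P_n)$. A walk is \emph{negative} if its
total weight is negative.

\begin{lemma}
\label{lem:walk}
The system \tsys\ is infeasible if and only if $G(\tsys)$ has a negative walk
from $z$ to $z$. Such a walk with $\ell$ arcs yields a witness of length $\ell$.
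\end{lemma}

\begin{proof}
Subsets of legal sequences are legal. So, by Lemma~\ref{lem:slack}, \tsys\ is
infeasible if and only if some finite legal sequence $K$ has $g(K)<0$, and every
such $K$ is a witness. Raising compute times only lowers $g$, so we may assume
that all jobs of task $i$ have compute time $C_i$.

Such a sequence $K$ is described by its age vectors $v^{-1}=z,v^0,v^1,\ldots$,
which equal $z$ from some point on. Here $v^t_i=\min(t-r,P_i)$ if $r$ is the
latest release of task $i$ up to and including time $t$, and $v^t_i=P_i$ if
there is none. The successor rule allows a reset exactly when a release is
legal. Hence the age vectors form a walk from $z$ to $z$. Conversely, every walk
$z=v^{-1},v^0,\ldots,v^{\ell-1}=z$ arises in this way, from the legal sequence
of length $\ell$ in which task $i$ releases a job at time $t$ whenever
$v^t_i=0$. Finally, task $i$ has a job in $A_t$ exactly when $v^t_i<D_i$. So the
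weight $\sum_t w(v^t)$ of the walk is $g(K)$.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
A sporadic constrained-deadline task system \tsys\ of input size $s$ is
infeasible if and only if $G(\tsys)$ has a negative cycle. This can be decided
in time $2^{O(s)}$. If \tsys\ is infeasible, then it has a witness of length at
most $2^{O(s)}$.
\end{theorem}

\begin{proof}
Let $N:=\prod_i(P_i+1)\le2^s$ be the number of nodes, and let $P:=\max_iP_i$. If
\tsys\ is infeasible, then Lemma~\ref{lem:walk} gives a negative closed walk.
This walk splits into simple cycles, one of which is negative.

Conversely, take a negative simple cycle and a node $v$ on it. We can walk from
$z$ to $v$ in $P$ steps: for each $i$ with $v_i<P_i$, reset coordinate $i$ in
step $P-v_i$. We can return from $v$ to $z$ in $P$ steps by resetting nothing.
Each of these $2P$ arcs has weight at most $m$, while the cycle has weight at
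most $-1$. Going around the cycle $2mP+1$ times in between therefore gives a
negative walk from $z$ to $z$. By Lemma~\ref{lem:walk}, \tsys\ is infeasible and
has a witness of length at most
\[
2P+(2mP+1)N=2^{O(s)} .
\]

The graph can be written down in time $2^{O(s)}$. The Bellman--Ford algorithm
\cite{CLRS} decides whether a graph on $N$ nodes has a negative cycle using
$O(N^3)$ additions and comparisons, here on integers of $O(s)$ bits.
\qed
\end{proof}

This completes the proof of \cite[Theorem 1]{BM}. As an illustration, let $m=2$
and take the tasks $(1,1,2)$, $(1,1,2)$, $(2,2,2)$. The cycle
$(0,0,0)\to(1,1,1)\to(0,0,0)$ has weight $1+(2-4)=-1$. So the system is
infeasible, although its utilization $\sum_iC_i/P_i$ does not exceed $m$.

\begin{remark}
Exponentially long witnesses are sometimes needed. Let $m=1$ and take the tasks
$(1,1,2)$ and $(k+1,2k,2k)$, so that $s=O(\log k)$ for $k\ge2$. Releasing the
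first task at times $0,2,\ldots,2k-2$ and the second at time $0$, with full
compute times, gives slack $-1$. On the other hand, a sequence with fewer than
$k$ jobs of the first task is scheduled feasibly by giving that task priority.
So every witness has length at least $2k-1=2^{\Omega(s)}$.
\end{remark}

The graph does not have to be stored. We use Savitch's theorem \cite{Savitch},
by which a problem decidable in nondeterministic space $O(s)$ is decidable in
deterministic space $O(s^2)$.

\begin{theorem}
\label{thm:space}
Feasibility of a sporadic constrained-deadline task system of input size $s$ can
be decided in space $O(s^2)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, infeasibility can be recognized by guessing a
negative closed walk of at most $N$ arcs, one arc at a time. It suffices to
store the first node, the current node, the number of arcs and the weight so
far. The weight has absolute value at most $N(m+\sum_iC_i)$, so $O(s)$ bits are
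enough. Apply Savitch's theorem and negate the answer.
\qed
\end{proof}

\section{Continuous versus discrete schedules}
\label{sec:continuous}

Release times remain integers in this section, but a job may now be processed
for part of a slot. A \emph{continuous schedule} gives each $j\in A_t$ an amount
$x(j,t)\in[0,1]$ of processing in slot $t$, with $\sum_{j\in A_t}x(j,t)\le m$.
It is feasible if each job $j$ receives at least $c_j$ in total. The schedules
of Section~\ref{sec:definitions}, which we now call \emph{discrete}, are those
with all amounts in $\{0,1\}$. The equivalence of the two notions
\cite[Theorem 5]{BM} can be read off from Lemma~\ref{lem:slack}.

\begin{theorem}
A legal job sequence has a feasible continuous schedule if and only if it has a
feasible discrete schedule. In particular, the two notions of schedule give the
same feasible task systems.
\end{theorem}

\begin{proof}
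Every discrete schedule is a continuous one. A continuous schedule gives a
finite set $K$ of jobs at most $\min(m,|K\cap A_t|)$ units in slot $t$. If it is
feasible, then $g(K)\ge0$ for all $K$, and Lemma~\ref{lem:slack} provides a
feasible discrete schedule.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Multiprocessor feasibility of constrained-deadline sporadic tasks reduces to
finding a negative cycle among $\prod_i(P_i+1)$ age vectors. The problem is
therefore in PSPACE. It is coNP-hard \cite{ER,EY}, and we leave open whether it
is complete for either class. Our argument does not address online feasibility,
since the schedule built in Lemma~\ref{lem:slack} depends on future releases. We
have also not treated deadlines larger than periods, where the windows of one
task can overlap.

\begin{thebibliography}{99}

\bibitem{BC}
T.~P. Baker and M.~Cirinei.
\newblock Brute-force determination of multiprocessor schedulability for sets of
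  sporadic hard-deadline tasks.
\newblock In {\em Proc. 11th Conf. on Principles of Distributed Systems}, pages
  62--75, 2007.

\bibitem{BMR}
S.~K. Baruah, A.~K. Mok, and L.~E. Rosier.
\newblock Preemptively scheduling hard-real-time sporadic tasks on one
  processor.
\newblock In {\em Proc. 11th Real-Time Systems Symposium}, pages 182--190, 1990.

\bibitem{BP}
S.~K. Baruah and K.~Pruhs.
\newblock Open problems in real-time scheduling.
\newblock {\em Journal of Scheduling}, 2009.
\newblock doi:10.1007/s10951-009-0137-5.

\bibitem{BM}
V.~Bonifaci and A.~Marchetti-Spaccamela.
\newblock Feasibility analysis of sporadic real-time multiprocessor task
  systems.
\newblock arXiv:1004.2033, 2010. Journal version in {\em Algorithmica}, 2012.
  Section and theorem numbers refer to the arXiv version.

\bibitem{BM25}
V.~Bonifaci and A.~Marchetti-Spaccamela.
\newblock Feasibility analysis of recurrent {DAG} tasks is {PSPACE}-hard.
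\newblock {\em Theoretical Computer Science}, 2025.

\bibitem{CMS}
L.~Chen, N.~Megow, and K.~Schewior.
\newblock An $O(m^2\log m)$-competitive algorithm for online machine
  minimization.
\newblock arXiv:1506.05721, 2015.

\bibitem{CLRS}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
\newblock {\em Introduction to Algorithms}, Section 24.1.
\newblock MIT Press, 3rd edition, 2009.

\bibitem{ER}
F.~Eisenbrand and T.~Rothvo{\ss}.
\newblock {EDF}-schedulability of synchronous periodic task systems is
  {coNP}-hard.
\newblock In {\em Proc. 21st Symp. on Discrete Algorithms}, pages 1029--1034,
  2010.

\bibitem{EY}
P.~Ekberg and W.~Yi.
\newblock Uniprocessor feasibility of sporadic tasks with constrained deadlines
  is strongly {coNP}-complete.
\newblock In {\em Proc. 27th Euromicro Conf. on Real-Time Systems}, 2015.

\bibitem{GGL}
G.~Geeraerts, J.~Goossens, and M.~Lindstr\"om.
\newblock Multiprocessor schedulability of arbitrary-deadline sporadic tasks:
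  complexity and antichain algorithm.
\newblock {\em Real-Time Systems}, 2013.
\newblock doi:10.1007/s11241-012-9172-y.

\bibitem{GGN}
G.~Geeraerts, J.~Goossens, and T.-V.-A. Nguyen.
\newblock A backward algorithm for the multiprocessor online feasibility of
  sporadic tasks.
\newblock arXiv:1704.00999, 2017.

\bibitem{Horn}
W.~A. Horn.
\newblock Some simple scheduling algorithms.
\newblock {\em Naval Research Logistics Quarterly}, 21:177--185, 1974.

\bibitem{Martel}
C.~Martel.
\newblock Preemptive scheduling with release times, deadlines, and due times.
\newblock {\em Journal of the ACM}, 29(3):812--829, 1982.

\bibitem{Rado}
R.~Rado.
\newblock Note on the transfinite case of {H}all's theorem on representatives.
\newblock {\em Journal of the London Mathematical Society}, 42:321--324, 1967.

\bibitem{Savitch}
W.~J. Savitch.
\newblock Relationships between nondeterministic and deterministic tape
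  complexities.
\newblock {\em Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{SSS}
A.~Shioura, N.~V. Shakhlevich, and V.~A. Strusevich.
\newblock Handling scheduling problems with controllable parameters by methods
  of submodular optimization.
\newblock In {\em Discrete Optimization and Operations Research}, volume 9869 of
  {\em Lecture Notes in Computer Science}, pages 74--90. Springer, 2016.

\end{thebibliography}

\end{document}
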